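\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{reminder}[1]{\medskip\noindent{\bf Reminder of #1.}\em}{\medskip}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathsf{PP}}
\newcommand{\sP}{\#\mathsf{P}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\DQC}{\mathsf{DQC1}}
\newcommand{\poly}{\mathrm{poly}}

\title{Thresholds for Ground-State Degeneracy\\ (Quantum MAJORITY-$k$SAT) in Linear Time}
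\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The solutions of a quantum $k$-SAT instance on $n$ qubits form the zero-energy space of a
sum of positive semidefinite $k$-local terms. The dimension of this space is $\sP$-hard to
compute, and without a promise on the spectral gap it is $\PSPACE$-hard even to tell whether
it is zero. Estimating such dimensions as a fraction of $2^n$ is a candidate for exponential
quantum speedup, but the complexity of the leading digits has been unresolved for constant $k$.

We show that these digits are classically easy. For all constants $k$ and $\rho$, a
deterministic algorithm decides whether the dimension is at least $\rho\cdot 2^n$ using
linearly many arithmetic operations. It needs no spectral gap, commutativity, or bound on the
interaction degree. We also estimate the fraction to within $1/\poly(n)$ in deterministic
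quasipolynomial time. Both algorithms rest on a version of the sunflower method of Akmal and
Williams in which the core of a sunflower is a subspace.

Two small changes make the threshold problem hard at constant locality. Deciding whether the
dimension is \emph{more than} $2^{n-1}$ is $\PSPACE$-complete. If only the sum of the terms
is required to be positive semidefinite, deciding whether it is at least $2^{n-1}$ is
$\PP$-hard, even with an integer spectrum. The latter problem remains in $\mathsf P$ for
classical Hamiltonians.
\end{abstract}

\section{Introduction}

Quantum $k$-SAT, introduced by Bravyi~\cite{Bra06}, is the basic constraint satisfaction
problem of quantum complexity theory. An instance is an operator $H=\sum_a h_a$ on $n$ sites
of dimension $d$, where each $h_a$ is positive semidefinite and acts on at most $k$ sites.
Its solutions are the vectors in $\ker H=\bigcap_a\ker h_a$. When a nonzero solution exists,
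$H$ is called \emph{frustration-free} and $\dim\ker H$ is its \emph{ground-state degeneracy}.
We study the relative dimension
\[
R(H)=\frac{\dim\ker H}{d^n}.
\]
For diagonal terms on qubits, this is the satisfaction probability of a $k$-CNF.

The complexity of computing all of $R(H)$ is well understood. The task is $\sP$-complete for
$k=d=2$~\cite{JWZ11}. For larger $k$ it is equivalent to $\sP$ if $H$ has an
inverse-polynomial spectral gap~\cite{BFS11}, and it is $\PSPACE$-hard if no gap is
promised~\cite{FL18,Li22,Rud24}. These reductions produce exponentially small values of
$R(H)$, so they say nothing about its leading digits.

The leading digits are the ones a quantum computer can measure. If $H$ has an
inverse-polynomial gap, phase estimation on the maximally mixed state estimates $R(H)$ to
within $1/\poly(n)$. The same procedure underlies quantum algorithms for Betti
numbers~\cite{LGZ16}. Evidence that it cannot be simulated classically comes from hardness
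results for $\DQC$, the one-clean-qubit class~\cite{Bra08,GCD22,CC24}. However, those proofs
use terms acting on logarithmically many qubits, and they count eigenvalues that are only
\emph{close} to zero. They leave the following problem.

\begin{quote}
\emph{For constant $k$, how hard are the leading digits of $R(H)$? Can a classical algorithm
estimate $R(H)$ to within $1/\poly(n)$? Can any efficient algorithm decide, exactly, whether
$R(H)\ge 1/2$?}
\end{quote}

For $k$-CNFs the answers are known. Trevisan~\cite{Tre04} gave a deterministic estimation
algorithm, and Akmal and Williams~\cite{AW21} showed that every constant rational threshold
can be decided in linear time. Both algorithms try all assignments to a few variables and add
up the resulting counts. That step is unavailable for quantum constraints, because an
entangled solution space is not the direct sum of its parts with a given qubit set to $0$
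and to $1$. We have not seen the quantum threshold question studied in print. The best upper
bound we know from earlier work is $\PSPACE$, obtained by computing the whole rank of $H$.

\subsection{Our Results}

We resolve both forms of the problem. Throughout, $k$ and $d$ are constants, and
\emph{linear time} means a number of arithmetic operations linear in the number of terms.

\begin{theorem}\label{thm:main}
For all $k\ge1$, $d\ge 2$ and real $\rho\in(0,1]$, there is a deterministic linear-time
algorithm that decides whether a given quantum $k$-SAT instance $H$ has $R(H)\ge\rho$.
\end{theorem}

The proof shows that a solution space can reach a constant threshold only for a reason that
is visible on boundedly many sites.

\begin{corollary}\label{cor:structure}
For all $k,d,\rho$ there are constants $B$ and $\gamma>0$ such that every quantum $k$-SAT
instance $H$ satisfies one of the following.
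\begin{itemize}
\item $\ker H$ contains a subspace of relative dimension at least $\rho$ that is defined by
constraints on at most $B$ sites in total.
\item $R(H)\le\rho-\gamma$.
\end{itemize}
In particular, for fixed $k$ and $d$ the values of $R(H)$ contain no infinite increasing
sequence.
\end{corollary}

\paragraph{Estimating the Degeneracy.}
For small additive error we prove a sparsification theorem. Its size bound is optimal up to
a factor depending on $k$ and $d$ (Remark~\ref{rem:tight}).

\begin{theorem}\label{thm:sparse}
Given a quantum $k$-SAT instance $H$ and $\eps\in(0,1/2)$, one can compute in deterministic
polynomial time a quantum $k$-SAT instance $H'$ with $O(\log^k(1/\eps))$ terms such that
$\ker H'\subseteq\ker H$ and $R(H')\ge R(H)-\eps$. Hence $R(H)$ can be estimated to within
$\eps$ in deterministic time $\poly(|H|)\cdot\exp(O(\log^k(1/\eps)))$.
\end{theorem}

At constant locality, then, the quantum speedup for this estimation problem is at most
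quasipolynomial. The problem is not $\DQC$-hard unless $\DQC$ has deterministic
quasipolynomial-time simulations. The normalization by $d^n$ is important here. We make no
claim about dimensions normalized by an exponentially smaller subspace, as happens for Betti
numbers of clique complexes.

\paragraph{Strict Thresholds.}
For $k$-CNFs, replacing ``at least half'' by ``more than half'' makes the problem
$\mathsf{NP}$-complete when $k\ge4$~\cite{AW21}. For quantum constraints the jump is larger.

\begin{theorem}\label{thm:strict}
For qubits and $k\ge7$, deciding whether $R(H)>1/2$ is $\PSPACE$-complete.
\end{theorem}

\paragraph{Frustration Makes the Threshold Hard.}
Finally, we drop the assumption that each term is positive semidefinite, so that terms may
cancel. This leaves the classical problem easy and makes the quantum problem hard.

\begin{theorem}\label{thm:frustrated}
Let the input be an arbitrary $k$-local Hamiltonian $H$ on qubits.
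\begin{enumerate}
\item[(a)] If the terms are diagonal, then $R(H)\ge\rho$ can be decided in polynomial time,
for all constants $k$ and $\rho$.
\item[(b)] For $k\ge15$, deciding $R(H)\ge1/2$ is $\PP$-hard, even when all eigenvalues of
$H$ are nonnegative integers.
\end{enumerate}
\end{theorem}

The instances in part (b) are gapped and have polynomial norm, so a $\sP$ oracle solves
them~\cite{BFS11}.

\subsection{Intuition}

Our starting point is the argument of Akmal and Williams~\cite{AW21}. Suppose many clauses of
a CNF share a subclause and are otherwise disjoint. Almost every solution then satisfies the
shared subclause, so adding it to the formula loses very little. Repeating this step leads to
a simple formula, whose satisfaction probability cannot lie just below $\rho$. The sunflowers
are chosen so large that the total loss is smaller than this gap. The simple formula then
gives the exact answer.

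Two examples show what must change for quantum constraints. In both, a central qubit
interacts with each of $r$ other qubits.

First, forbid the singlet $\ket{01}-\ket{10}$ on each of the $r$ pairs. These constraints do
not factor, so there is no shared subclause to extract. Still, the solutions are the symmetric
states, and $R=(r+2)/2^{r+1}$ is tiny. The constraints act as if they forbade \emph{every}
state of the center.

Second, forbid $u_i\otimes\ket1$ on the $i$th pair, where no two of the vectors $u_i$ are
parallel. No two constraints agree on the center, yet $R$ is again tiny. If the $u_i$ are
extremely close together, about half of the eigenvalues of $H$ are extremely close to zero.
So an argument that approximates operators in norm cannot detect that $R$ is small.

We handle both examples by giving each constraint a \emph{shadow} on the center, the smallest
subspace over which the constraint lives. The shadows are $\mathbb C^2$ in the first example
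and distinct lines in the second. A \emph{petal} is a small group of constraints, and a
\emph{sunflower} is a family of disjoint petals whose shadows span the same subspace $L$. In
the second example, any two constraints make a petal with $L=\mathbb C^2$.

Two facts make this definition work. Each petal removes a constant fraction of the solutions
that remain over $L$. This follows by counting dimensions, so near-parallel vectors do no
harm. Also, sunflowers are easy to find. If we repeatedly remove a group of constraints that
spans all remaining shadows, the span can shrink only boundedly many times, so it must stay
fixed for a long stretch.

In place of branching on a set $C$ of sites, we treat $C$ as a single system of bounded
dimension. Each stage of the algorithm enlarges $C$ and lowers by one the number of sites that
a constraint can have outside $C$. After $k$ stages, the instance has bounded size.

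\subsection{Paper Organization}

Section~\ref{sec:prelim} fixes notation and reviews earlier work. Section~\ref{sec:sun}
develops quantum sunflowers. Section~\ref{sec:thr} proves Theorem~\ref{thm:main}, first for
$k=2$ and then in general. Section~\ref{sec:sparse} proves Theorem~\ref{thm:sparse}, and
Section~\ref{sec:variants} proves Theorems~\ref{thm:strict} and~\ref{thm:frustrated}. Open
problems appear in Section~\ref{sec:open}.

\section{Preliminaries}\label{sec:prelim}

\noindent{\bf Quantum Formulas.}
For $S\subseteq[n]$, let $\cH_S=(\mathbb C^d)^{\otimes S}$, with $\cH_\emptyset=\mathbb C$.
A \emph{clause} is a nonzero vector $w\in\cH_S$. The set $S$ is its \emph{support}, and $|S|$
is its \emph{width}. For $T\supseteq S$, the clause \emph{forbids} the subspace
$w\otimes\cH_{T\setminus S}$, and a vector in $\cH_T$ \emph{satisfies} the clause if it is
orthogonal to that subspace. A \emph{formula} $\varphi$ is a list of clauses. We write
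$V(\varphi)\subseteq\cH_{[n]}$ for the space of vectors satisfying all of them, and
$R(\varphi)=\dim V(\varphi)/d^n$.

The nonzero columns of the local terms of a quantum $k$-SAT instance $H$ form a formula of
width at most $k$ with $V(\varphi)=\ker H$. Conversely, a clause $w$ gives the term $ww^*$.
We use formulas from here on. For a subspace $L\subseteq\cH_C$, let $[L]$ be a formula whose
clauses are a basis of $L$, so that $V([L])=L^\perp\otimes\cH_{[n]\setminus C}$.

\medskip\noindent{\bf Model of Computation.}
Input entries lie in $\mathbb Q(i)$. Every clause built by our algorithms has entries that
are zero or are copied from the input. The only arithmetic in Theorem~\ref{thm:main} is rank
computation on matrices of bounded size with such entries, so its bit complexity is
polynomial as well.

\begin{definition}[Shadow]
Let $w$ be a clause with support $S$, and let $C\subseteq[n]$. Write $w=\sum_e w_e\otimes e$,
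where $e$ runs over the standard basis of $\cH_{S\setminus C}$ and $w_e\in\cH_{S\cap C}$. The
\emph{slices} of $w$ on $C$ are the vectors $w_e\otimes f$, where $f$ runs over the standard
basis of $\cH_{C\setminus S}$. The \emph{shadow} $\sh_C(G)\subseteq\cH_C$ of a set $G$ of
clauses is the span of all their slices on $C$.
\end{definition}

We always choose a basis of a shadow from among the slices.

\begin{proposition}\label{prop:shadow}
Let $L=\sh_C(G)$, and let $P$ be the set of sites outside $C$ that $G$ touches.
\begin{enumerate}
\item[(a)] Every vector of $\cH_{[n]}$ forbidden by a clause of $G$ lies in
$L\otimes\cH_{[n]\setminus C}$. Hence $V([L])\subseteq V(G)$.
\item[(b)] Let $E$ be disjoint from $C\cup P$, and let $u\in\cH_{C\cup E}$. If $u\otimes e$
satisfies $G$ for every standard basis vector $e$ of $\cH_P$, then $u$ is orthogonal to
$L\otimes\cH_E$.
\end{enumerate}
\end{proposition}

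\begin{proof}
Part (a) follows from the expansion $w=\sum_e w_e\otimes e$. For (b), take a slice
$w_{e_1}\otimes f$ of a clause $w\in G$ with support $S$, and any $z\in\cH_E$. Let $e_2$ be a
standard basis vector of $\cH_{P\setminus S}$. Then
\[
\langle w_{e_1}\otimes f\otimes z,\;u\rangle
=\langle w\otimes f\otimes e_2\otimes z,\;u\otimes e_1\otimes e_2\rangle=0. \qedhere
\]
\end{proof}

The next observation turns a good enough approximation into an exact answer. For
$\rho\in(0,1]$, let $\rho_s$ be the largest integer multiple of $d^{-s}$ that is strictly
less than $\rho$, and put
\[
\eta_\rho(s)=(\rho-\rho_s)/2 .
\]
This is a positive, nonincreasing function of $s$.

\begin{proposition}\label{prop:round}
Suppose that $\psi$ touches at most $s$ sites, $V(\psi)\subseteq V(\varphi)$, and
$R(\varphi)-R(\psi)\le\eta_\rho(s)$. If $R(\psi)\ge\rho$, then $R(\varphi)\ge\rho$. Otherwise
$R(\varphi)\le\rho-\eta_\rho(s)$.
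\end{proposition}

\begin{proof}
The first claim follows from the inclusion. For the second, $R(\psi)$ is a multiple of
$d^{-s}$, so $R(\psi)<\rho$ implies $R(\psi)\le\rho_s=\rho-2\eta_\rho(s)$.
\end{proof}

\subsection{Comparison With Related Work}

The plan of Theorem~\ref{thm:main} is due to Akmal and Williams~\cite{AW21}: add the cores of
sunflowers, and choose their sizes hierarchically so that the loss is smaller than an
arithmetic gap. Tantau~\cite{Tan22} later proved that the satisfaction probabilities of
$k$-CNFs contain no infinite increasing sequence. He used this to treat every real threshold
and to classify the strict threshold problems. For monotone CNFs, the absence of increasing
sequences was shown earlier by Balister, Bollob\'as and Gunderson~\cite{BBG16}.
Theorem~\ref{thm:main} and Corollary~\ref{cor:structure} contain the linear-time algorithm
and the statement about increasing sequences as their diagonal cases. What is new is the
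notion of sunflower, together with the two lemmas of Section~\ref{sec:sun} that replace
independence and branching.

Replacing a sunflower by its core goes back to Razborov~\cite{Raz85}. Gopalan, Meka and
Reingold~\cite{GMR13} used it to sparsify DNFs, and the outer loop in our proof of
Theorem~\ref{thm:sparse} is theirs.

Relative dimension was used as a substitute for probability by Ambainis, Kempe and
Sattath~\cite{AKS12}, whose local lemma bounds it from below. Bravyi, Moore and
Russell~\cite{BMR10} computed the solution dimension for \emph{generic} rank-one clauses
arranged in a sunflower around one qubit. Our bound is less precise, but it holds for
arbitrary clauses and cores, and it identifies the constraint that the sunflower nearly
enforces.

There is one general way to estimate $R(H)$ without a gap. If $H$ has polynomially bounded
integer entries, the determinant argument of L\"uck~\cite{Luc94} shows that at most an $\eps$
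fraction of its eigenvalues lie in $(0,n^{-O(1/\eps)})$. Phase estimation then takes quantum
time $n^{O(1/\eps)}$. This is exponential for $\eps=1/n$, and it does not decide exact
thresholds.

\section{Sunflowers of Quantum Clauses}\label{sec:sun}

\begin{definition}[Quantum Sunflower]
Let $L\subseteq\cH_C$. Sets of clauses $G_1,\dots,G_r$ form a \emph{sunflower with core $L$
and petal size $b$} if
\begin{itemize}
\item $\sh_C(G_t)=L$ for every $t$, and
\item the sets $P_t$ of sites outside $C$ touched by $G_t$ are pairwise disjoint, and each
has at most $b$ elements.
\end{itemize}
\end{definition}

We allow $L=0$ and $P_t=\emptyset$. Our first lemma says that the core of a large sunflower
can be added to a formula at little cost. The bound does not depend on the entries of the
clauses or on the rest of the formula.

\begin{lemma}[Adding the Core]\label{lem:core}
If $\varphi$ contains a sunflower $G_1,\dots,G_r$ with core $L$ and petal size $b$, then
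\[
R(\varphi)-R(\varphi\wedge[L])\le\bigl(1-d^{-2b}\bigr)^r .
\]
\end{lemma}

\begin{proof}
Put $E_t=P_1\cup\dots\cup P_t$. Let $V_t$ be the space of vectors in $L\otimes\cH_{E_t}$ that
satisfy $G_1,\dots,G_t$, and let $\delta_t=\dim V_t/d^{|C|+|E_t|}$. Thus $V_0=L$ and
$\delta_0\le1$. We claim that
\begin{equation}\label{eq:decay}
\delta_t\le(1-d^{-2b})\,\delta_{t-1}.
\end{equation}

The earlier petals do not touch $P_t$, so $V_t\subseteq V_{t-1}\otimes\cH_{P_t}$. Let
$g=d^{|P_t|}$. For each of the $g$ standard basis vectors $e$ of $\cH_{P_t}$, define
\[
N_e=\{u\in V_{t-1}: u\otimes e\in V_t\}.
\]
By Proposition~\ref{prop:shadow}(b), a vector lying in every $N_e$ is orthogonal to
$L\otimes\cH_{E_{t-1}}$. It also lies in that space, so it is zero. The codimensions of the
$N_e$ in $V_{t-1}$ therefore sum to at least $\dim V_{t-1}$, and some $N_e$ has codimension
at least $\dim V_{t-1}/g$.

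For this $e$, the intersection of $V_t$ with $V_{t-1}\otimes e$ is $N_e\otimes e$.
Intersecting with a subspace cannot increase codimension, so $V_t$ has codimension at least
$\dim V_{t-1}/g$ in $V_{t-1}\otimes\cH_{P_t}$. That is,
\[
\dim V_t\le(g-1/g)\dim V_{t-1}.
\]
Dividing by $d^{|C|+|E_t|}$ and using $g\le d^b$ gives~\eqref{eq:decay}.

Now let $Q$ be the orthogonal projection onto $L\otimes\cH_{[n]\setminus C}$. By
Proposition~\ref{prop:shadow}(a), $Q$ fixes every vector forbidden by the sunflower. So for
$v\in V(\varphi)$, the vector $Qv$ satisfies the sunflower, and hence lies in
$V_r\otimes\cH_{[n]\setminus(C\cup E_r)}$. The kernel of $Q$ on $V(\varphi)$ is exactly
$V(\varphi\wedge[L])$. By rank--nullity,
\[
R(\varphi)-R(\varphi\wedge[L])=\frac{\dim QV(\varphi)}{d^n}\le\delta_r\le(1-d^{-2b})^r.
\qedhere
\]
\end{proof}

Call a formula \emph{$j$-local over $C$} if each clause has at most $j$ sites outside $C$.
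The second lemma finds a sunflower whose core lowers $j$.

\begin{lemma}[Sunflower Extraction]\label{lem:extract}
Fix $j\ge1$ and $c\ge0$, put $D=d^c$, and fix integers $1=t_0<t_1<\dots<t_{D+1}$. Let
$\varphi$ be $j$-local over a set $C$ with $|C|\le c$. In linear time one can find an index
$i\in\{0,\dots,D\}$, a set $C'\supseteq C$, and a formula $\varphi'$ with at most $D$ more
clauses than $\varphi$, such that
\begin{enumerate}
\item[(i)] $\varphi'$ is $(j-1)$-local over $C'$, and $|C'|\le c+jDt_i$;
\item[(ii)] $V(\varphi')\subseteq V(\varphi)$;
\item[(iii)] $R(\varphi)-R(\varphi')\le(1-d^{-2jD})^{t_{i+1}-t_i}$.
\end{enumerate}
\end{lemma}

The size of $C'$ depends only on $t_i$, whereas the error is controlled by $t_{i+1}$. So the
error can be made as small as we like in terms of the size of $C'$.

\begin{proof}
Run the following round for $t=1,\dots,t_{D+1}$.
\begin{quote}
Call a clause \emph{live} if it touches no site of $P_1\cup\dots\cup P_{t-1}$. Scan the live
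clauses, and put a clause into $G_t$ whenever it enlarges $\sh_C(G_t)$. Let $L_t=\sh_C(G_t)$,
and let $P_t$ be the set of sites outside $C$ touched by $G_t$.
\end{quote}
Since $\dim\cH_C\le D$, each $G_t$ has at most $D$ clauses, and $|P_t|\le jD$. The sets $P_t$
are pairwise disjoint. The space $L_t$ is the shadow of \emph{all} clauses that are live in
round $t$, so $L_1\supseteq L_2\supseteq\cdots$.

The $D+2$ spaces $L_{t_0}\supseteq\dots\supseteq L_{t_{D+1}}$ have dimensions in
$\{0,\dots,D\}$. Hence $L_{t_i}=L_{t_{i+1}}$ for some $i$. Call this space $L$. The sets
$G_t$ with $t_i\le t<t_{i+1}$ form a sunflower with core $L$ and petal size $jD$.

Let $C'=C\cup P_1\cup\dots\cup P_{t_i-1}$. Let $\varphi'$ consist of $[L]$ and the clauses
that are not live in round $t_i$. Each of the latter touches $C'\setminus C$, and $[L]$ has
no site outside $C$. This proves (i).

The omitted clauses have shadow $L$, so $[L]$ implies them by
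Proposition~\ref{prop:shadow}(a). Thus $V(\varphi')=V(\varphi\wedge[L])$, which gives (ii).
Lemma~\ref{lem:core} gives (iii). There are constantly many rounds, and each does a constant
amount of work per clause.
\end{proof}

\section{Threshold Quantum SAT in Linear Time}\label{sec:thr}

\subsection{Clauses of Width Two}

As a warm-up, we show that one extraction suffices when $k=2$. Choose $z$ with
$(1-d^{-2})^z<\rho$, and greedily collect clauses with disjoint supports. Each clause alone
has relative solution dimension at most $1-d^{-2}$, and these numbers multiply over disjoint
supports. So if we find $z$ such clauses, the answer is {\bf NO}.

Otherwise the collected clauses cover a set $C$ of at most $c=2z$ sites, and $\varphi$ is
$1$-local over $C$. Put $D=d^c$ and $t_0=1$. Choose each $t_{i+1}>t_i$ so that
\[
(1-d^{-2D})^{t_{i+1}-t_i}\le\eta_\rho(c+Dt_i).
\]
Lemma~\ref{lem:extract} returns a formula $\varphi'$ on at most $c+Dt_i$ sites. We compute
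$R(\varphi')$ directly. By Proposition~\ref{prop:round}, the answer is {\bf YES} exactly when
$R(\varphi')\ge\rho$.

\subsection{Clauses of Any Bounded Width}

For larger $k$, later stages enlarge the set of sites again. Each sunflower must therefore be
large compared with the worst outcome of all the stages that follow it.

\begin{lemma}\label{lem:reg}
For all $j,c\ge0$ and every nonincreasing $\eta:\{0,1,2,\dots\}\to(0,1)$, there is a constant
$B(j,c,\eta)$ with the following property. Given a formula $\varphi$ that is $j$-local over a
set $C$ with $|C|\le c$, one can find in linear time a set $C^*$ and a formula $\psi$
touching only $C^*$, such that
\[
|C^*|\le B(j,c,\eta),\qquad V(\psi)\subseteq V(\varphi),\qquad
R(\varphi)-R(\psi)\le\eta(|C^*|).
\]
\end{lemma}

\begin{proof}
We induct on $j$, for all $c$ and $\eta$ at once. If $j=0$, take $C^*=C$,
$\psi=[\sh_C(\varphi)]$ and $B(0,c,\eta)=c$. Then $V(\psi)=V(\varphi)$. Now let $j\ge1$.

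\paragraph{Parameters.}
Put $D=d^c$ and $t_0=1$. For $i=0,\dots,D$ in turn, define
\[
B_i=B(j-1,\;c+jDt_i,\;\eta/2),
\]
and then choose $t_{i+1}>t_i$ so that
\begin{equation}\label{eq:param}
(1-d^{-2jD})^{t_{i+1}-t_i}\le\eta(B_i)/2 .
\end{equation}
The number $B_i$ does not depend on $t_{i+1}$, so these choices are not circular. Set
$B(j,c,\eta)=\max_i B_i$.

\paragraph{The Algorithm.}
Apply Lemma~\ref{lem:extract} to get $i$, $C'$ and $\varphi'$. Apply the induction hypothesis
to $\varphi'$ and $C'$ with parameters $(j-1,\,c+jDt_i,\,\eta/2)$. Return its output
$(C^*,\psi)$.

\paragraph{Correctness.}
Both steps take linear time. We have $|C^*|\le B_i$ and
$V(\psi)\subseteq V(\varphi')\subseteq V(\varphi)$. By~\eqref{eq:param} and the monotonicity
of $\eta$,
\[
R(\varphi)-R(\psi)\le\frac{\eta(B_i)}2+\frac{\eta(|C^*|)}2\le\eta(|C^*|). \qedhere
\]
\end{proof}

\begin{reminder}{Theorem~\ref{thm:main}}
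For all $k,d$ and $\rho\in(0,1]$, one can decide in deterministic linear time whether a
quantum $k$-SAT instance has relative dimension at least $\rho$.
\end{reminder}

\begin{proof}
The input formula $\varphi$ is $k$-local over $\emptyset$. Apply Lemma~\ref{lem:reg} with
$\eta=\eta_\rho$. The resulting $\psi$ touches at most $B=B(k,0,\eta_\rho)$ sites, so we can
compute $R(\psi)$ by a rank computation of bounded size. Answer {\bf YES} exactly when
$R(\psi)\ge\rho$. This is correct by Proposition~\ref{prop:round}. The algorithm depends on
$\rho$ only through finitely many integer parameters and the rational number $\rho_B$, so
$\rho$ may be any real number.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:structure}]
Take $B$ and $\psi$ as above, and let $\gamma=\eta_\rho(B)$. If $R(\psi)\ge\rho$, then
$V(\psi)$ is the required subspace. Otherwise $R(\varphi)\le\rho-\gamma$ by
Proposition~\ref{prop:round}. So no value lies in $(\rho-\gamma,\rho)$. An infinite
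increasing sequence of values would contradict this, with $\rho$ equal to its supremum.
\end{proof}

\subsection{Computing the Leading Digits}

\begin{corollary}
For constant $k$, $d$ and $t$, the integer $\lfloor d^tR(H)\rfloor$ can be computed exactly
in linear time.
\end{corollary}

\begin{proof}
It is the number of $a\in\{1,\dots,d^t\}$ with $R(H)\ge a/d^t$. Apply
Theorem~\ref{thm:main} to each of these thresholds.
\end{proof}

\section{Estimating the Degeneracy in Quasipolynomial Time}\label{sec:sparse}

The constants of Section~\ref{sec:thr} are enormous because the set $C$ keeps growing. For
additive approximation we can use cores on at most $k$ sites. We need the sunflower lemma of
Erd\H{o}s and Rado~\cite{ER60}: among more than $k!\,(m-1)^k$ distinct sets of size at most
$k$, there are $m$ whose pairwise intersections all equal one set $C$. Its usual greedy proof
finds them in polynomial time.

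\begin{reminder}{Theorem~\ref{thm:sparse}}
Given a formula $\varphi$ of width at most $k$ and $\eps\in(0,1/2)$, one can compute in
polynomial time a formula $\psi$ of width at most $k$ with $O(\log^k(1/\eps))$ clauses, such
that $V(\psi)\subseteq V(\varphi)$ and $R(\psi)\ge R(\varphi)-\eps$.
\end{reminder}

\begin{proof}
Put $D=d^k$. We describe a step that shortens a formula with $M$ clauses, provided $M$
exceeds a constant $M_0=M_0(k,d)$.

{\bf Case 1:} The clauses on some common support are linearly dependent. Delete one that
lies in the span of the others. The solution space does not change.

{\bf Case 2:} Otherwise, there are at least $M/D$ distinct supports. Let
\[
m=\bigl\lfloor (M/(D\,k!))^{1/k}\bigr\rfloor .
\]
Find $m$ supports whose pairwise intersections all equal a set $C$, and pick one clause on
each. Note that $|C|\le k$, so $\dim\cH_C\le D$.

From these $m$ clauses, repeatedly remove a set of at most $D$ clauses whose shadow on $C$
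equals the shadow of all those still present. This yields at least $m/D$ sets. Their shadows
are nonzero and nested, so they take at most $D$ different values. Hence some $r\ge m/D^2$ of
the sets have the same shadow $L$. They form a sunflower with core $L$ and petal size $kD$.

Replace the clauses of this sunflower by $[L]$. This removes at least $r$ clauses and adds at
most $D$, each of width at most $k$. We choose $M_0$ so that $r>D$, and so the formula gets
shorter. By Proposition~\ref{prop:shadow}(a), the new solution space is
$V(\varphi\wedge[L])$. By Lemma~\ref{lem:core}, the relative dimension drops by at most
\[
(1-d^{-2kD})^{m/D^2}\le\exp(-\beta M^{1/k}),
\]
for a constant $\beta=\beta(k,d)>0$.

Repeat the step until at most $M^*\ge M_0$ clauses remain. Each value of $M$ occurs at most
once, so the total loss is at most
\[
\sum_{M>M^*}e^{-\beta M^{1/k}}
\le e^{-\beta (M^*)^{1/k}/2}\sum_{M\ge1}e^{-\beta M^{1/k}/2}.
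\]
The last sum converges, so the loss is at most $\eps$ for some $M^*=O(\log^k(1/\eps))$.

The final formula touches at most $kM^*$ sites. Gaussian elimination in dimension $d^{kM^*}$
computes its relative dimension, which gives the estimation algorithm.
\end{proof}

\begin{remark}[The Size Bound Is Tight]\label{rem:tight}
Take a complete $t$-ary tree of depth $k$, with a qubit at each node other than the root.
For each leaf, forbid the all-ones string on the path to it. Now fix a leaf. Set its $k-1$
non-root ancestors to $1$, and set their siblings, the leaf, and the leaf's siblings to $0$.
The strings with these values form a $2^{-kt}$ fraction of all strings. Each is a solution,
and each stops being one when the leaf is flipped.

Suppose $V(\psi)\subseteq V(\varphi)$ and $\psi$ does not touch this leaf. Then $V(\psi)$ is
invariant under the flip, so its vectors vanish on all these strings, and
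$R(\varphi)-R(\psi)\ge2^{-kt}$. For $t=\lfloor k^{-1}\log_2(1/\eps)\rfloor-1$ this exceeds
$\eps$. So $\psi$ must touch all $t^k$ leaves, which takes $\Omega(\log^k(1/\eps))$ clauses.
The same example works for sites of dimension $d$, with $d$ in place of $2$.
\end{remark}

\section{Algorithms and Hardness for Two Variants}\label{sec:variants}

In this section all sites are qubits.

\subsection{Strict Thresholds}

\begin{reminder}{Theorem~\ref{thm:strict}}
For $k\ge7$, deciding whether a quantum $k$-SAT instance has $R(H)>1/2$ is
$\PSPACE$-complete.
\end{reminder}

The reduction combines the extra variable used for strict thresholds in~\cite{AW21} with the
$\PSPACE$-hardness of quantum SAT without a gap~\cite{FL18,Li22,Rud24}. We include a proof of
the latter with an explicit width, using clauses of the kind studied by Bravyi and
Terhal~\cite{BT09}.

We use the following form of reversible simulation~\cite{Ben89,Epp23}. From an input to a
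$\PSPACE$ problem, one can compute in polynomial time circuits for a permutation $g$ of
$\{0,1\}^s$ and its inverse, a circuit $A$, a string $u_0$, and an integer $T\ge1$ in binary,
such that the answer is yes exactly when $A(g^T(u_0))=1$.

\begin{proof}
Matrix rank is in $\mathsf{NC}$~\cite{Mul87}, so the rank of the exponentially large matrix
$H$ can be computed in polynomial space. It remains to prove hardness.

\paragraph{Orbits.}
On pairs $(t,u)$ with $t\in\{0,\dots,2T-1\}$, let $f$ increment $t$ modulo $2T$, while
applying $g$ to $u$ if $t<T$ and $g^{-1}$ otherwise. Call $(t,u)$ \emph{bad} if $t=0$ and
$u\ne u_0$, or if $t=T$ and $A(u)=0$. Strings that encode no pair are fixed by $f$ and are
also bad. Every orbit of pairs passes through $t=0$. Hence $f$ has an orbit with no bad point
exactly when the answer is yes.

Both $f$ and $f^{-1}$ have small circuits. So there is a polynomial-size circuit of
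reversible three-bit gates that maps $(z,0)$ to $(f(z),0)$, where the second register holds
ancillas. We arrange that at some step $\tau$, a flag wire records whether $z$ is bad. Pad
the circuit to have $2\ell$ gates, with $\ell\ge3$.

\paragraph{Clauses.}
Add $\ell$ clock qubits, and forbid $010$ and $101$ on every increasing triple of them. The
clock strings that remain form the cycle
\[
0^\ell\to10^{\ell-1}\to\dots\to1^\ell\to01^{\ell-1}\to\dots\to0^\ell
\]
of length $2\ell$. Each step of this cycle flips one bit. Among the legal clock strings, the
two ends of the step are the only ones with their values on the two cyclic neighbors of that
bit. Let $\alpha$ and $\alpha'$ be the patterns on these three bits before and after the
step, and let $\pi$ be the corresponding gate. For each $x\in\{0,1\}^3$, add the clause
\[
\ket{\alpha,x}-\ket{\alpha',\pi(x)}
\]
on the three clock bits and the three wires of the gate. Finally, forbid any ancilla from
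being $1$ at clock position $0$, and forbid the flag from being $1$ at position $\tau$. The
resulting formula $\varphi$ has width at most $6$.

Advancing the clock while applying the current gate permutes the strings with a legal clock.
A vector satisfies $\varphi$ exactly when it vanishes on the forbidden strings and is
constant on each cycle of this permutation. Cycles with no forbidden string correspond to
orbits of $f$ with no bad point. So $R(\varphi)>0$ exactly when the answer is yes.

Now add one new qubit, and replace each clause $w$ by $\ket1\otimes w$. The new formula has
width at most $7$ and relative dimension $1/2+R(\varphi)/2$.
\end{proof}

Applying the last step to quantum $3$-SAT~\cite{GN13} shows that the strict problem is
$\mathsf{QMA}_1$-hard already for $k=4$.

\subsection{Hamiltonians With Frustration}

We now let the terms of $H$ be arbitrary Hermitian operators. A diagonal $k$-local
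Hamiltonian is a real multilinear polynomial $F$ of degree at most $k$ on $\{0,1\}^n$, and
then $R(H)=\Pr[F=0]$. For this case we use an anticoncentration theorem of Razborov and
Viola~\cite{RV13} (see also~\cite{MNV16}). For every $j\ge1$ there is a function
$\eps_j(r)\to0$ such that a real multilinear polynomial of degree $j$ with at least $r$
pairwise disjoint monomials of degree $j$ vanishes with probability at most $\eps_j(r)$.

\begin{proof}[Proof of Theorem~\ref{thm:frustrated}(a)]
We repeat the induction of Lemma~\ref{lem:reg}. Its state is now a set $C$ of at most $c$
variables and a family of \emph{surviving} assignments $\alpha\in\{0,1\}^C$, each of whose
restrictions $F_\alpha$ has degree at most $j$. We track the probability that $F=0$ and the
assignment to $C$ survives. Initially $C=\emptyset$, $j=k$ and $\eta=\eta_\rho$.

For $j\ge1$, find a maximal set of disjoint degree-$j$ monomials in each surviving
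$F_\alpha$, and let $\nu_\alpha$ be its size. Given $1=t_0<\dots<t_{2^c+1}$, some interval
$(t_i,t_{i+1}]$ contains no $\nu_\alpha$. Discard every $\alpha$ with $\nu_\alpha>t_{i+1}$.
This loses probability at most $\eps_j(t_{i+1})$. For the remaining $\alpha$, add the
variables of the chosen monomials to $C$, and let all extensions of $\alpha$ survive. The
restrictions now have degree at most $j-1$, and $|C|\le c+j2^ct_i$.

As in~\eqref{eq:param}, let $B_i$ be the inductive size bound for
$(j-1,\,c+j2^ct_i,\,\eta/2)$, and choose $t_{i+1}$ so that
$\eps_j(t_{i+1})\le\eta(B_i)/2$. When $j=0$, the surviving restrictions are constants. The
tracked probability is then a known multiple of $2^{-|C|}$, and it falls short of $\Pr[F=0]$
by at most $\eta_\rho(|C|)$. As in Proposition~\ref{prop:round}, it is at least $\rho$
exactly when $\Pr[F=0]\ge\rho$.
\end{proof}

Every threshold algorithm above works because $R$ cannot approach $\rho$ from below. The next
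lemma shows that with noncommuting terms that cancel, it can.

Let $\sigma^x,\sigma^y,\sigma^z$ be the Pauli matrices. A \emph{spin operator} on a
finite-dimensional space $W$ is a triple $\mathbf J=(J^x,J^y,J^z)$ of Hermitian operators
with the commutation relations of $(\sigma^x/2,\sigma^y/2,\sigma^z/2)$. Write
$\mathbf J^2=(J^x)^2+(J^y)^2+(J^z)^2$. Recall that $W$ splits into irreducible pieces of spin
$j\in\{0,\frac12,1,\dots\}$. Such a piece has dimension $2j+1$, and $\mathbf J^2$ acts on it
as $j(j+1)$.

\begin{lemma}\label{lem:spin}
Let $\mathbf J$ be a spin operator on $W$, and let $\zeta=\dim\ker\mathbf J^2/\dim W$. Add
two qubits $a,b$, with total spin $\mathbf S=(\boldsymbol\sigma_a+\boldsymbol\sigma_b)/2$.
Then
\[
K_0=\bigl((\mathbf S+\mathbf J)^2-\mathbf J^2\bigr)^2
\qquad\text{and}\qquad
K_1=\proj{10}_{ab}\otimes4\mathbf J^2+\proj{11}_{ab}
\]
have nonnegative integer eigenvalues. Their kernels have relative dimensions
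$\frac12-\frac\zeta4$ and $\frac12+\frac\zeta4$, respectively.
\end{lemma}

\begin{proof}
The claim for $K_1$ can be read off the four basis states of $a,b$, since $4j(j+1)$ is an
integer.

For $K_0$, fix a piece of $W$ of spin $j$. The two qubits split into spin $0$ and spin $1$.
Tensoring the piece with spin $0$ gives spin $j$. By the Clebsch--Gordan rule, tensoring it
with spin $1$ gives each spin $j'\in\{|j-1|,\dots,j+1\}$ once. On spin $j'$, the operator
$(\mathbf S+\mathbf J)^2-\mathbf J^2$ acts as $j'(j'+1)-j(j+1)$. This is one of the integers
$2j+2$, $0$ and $-2j$, and it vanishes exactly when $j'=j$.

The value $j'=j$ occurs in the second list exactly when $j>0$. So the kernel takes up half of
the space over a piece with $j>0$, and a quarter of the space over a piece with $j=0$.
\end{proof}

For example, let $\mathbf J$ be the total spin of $2m$ qubits. Then
$\zeta=\binom{2m}{m}/((m+1)4^m)$, and the $4$-local Hamiltonians $K_0$ have relative kernel
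dimensions that increase to $1/2$. To prove hardness, we balance a deficit from $K_0$ against
a surplus from $K_1$, with $\zeta$ controlled by a hard counting problem.

\begin{proof}[Proof of Theorem~\ref{thm:frustrated}(b)]
It is $\PP$-hard to decide whether a circuit of AND and NOT gates accepts at least half of
its inputs~\cite{Gil77}. We first pass to a cubic polynomial over $\mathbb F_2$, following
Ehrenfeucht and Karpinski~\cite{EK90}. Take a variable for each wire. For each gate $g$, take
a new variable $v_g$ and a polynomial $q_g$ of degree at most two that vanishes exactly when
the gate is computed correctly. Let
\[
F=(\text{output wire})+\sum_g v_g\,q_g .
\]
Averaging over the $v_g$ shows that $\mathbb E(-1)^F$ is a positive multiple of the number of
rejected inputs minus the number of accepted inputs. So it is $\PP$-hard to decide whether
$\Pr[F=1]\ge\Pr[F=0]$.

Write $F(x)=m_1(x)+\dots+m_M(x)$ as a sum of monomials. Our Hamiltonian acts on qubits for
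the variables $x$, a control qubit $c$, mask qubits $r_0,\dots,r_M$, spin qubits numbered
$0,\dots,M$, and the qubits $a,b$. Put $m_0=c$ and $r_{M+1}=r_0$, and define diagonal
$\{0,1\}$-valued operators
\[
y_i=m_i\oplus r_i\oplus r_{i+1}\qquad(0\le i\le M).
\]
This is the standard local randomization of a parity (see~\cite{AIK06}). For fixed $(c,x)$
and uniform $r$, the string $y$ is uniform among the strings of parity $c\oplus F(x)$. Let
\[
\mathbf J=\frac12\sum_{i=0}^M y_i\,\boldsymbol\sigma_i,
\qquad
H=\proj0_c\,K_0+\proj1_c\,K_1,
\]
where $K_0$ and $K_1$ are built from $\mathbf J$ as in Lemma~\ref{lem:spin}.

Each summand of $\mathbf J$ touches at most six qubits. Since
$(\mathbf S+\mathbf J)^2-\mathbf J^2=\mathbf S^2+2\,\mathbf S\cdot\mathbf J$, each term in
the expansion of $H$ involves at most two such summands and the qubits $a,b,c$. So $H$ is
$15$-local, and it has $O(M^2)$ terms.

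The operator $H$ is block diagonal with respect to $(c,x,r)$. In each block, $\mathbf J$ is a
spin operator on the spin qubits: it is the total spin of those with $y_i=1$. By
Lemma~\ref{lem:spin}, all eigenvalues of $H$ are nonnegative integers.

Let $\zeta(y)$ be the value of $\zeta$ in a block. An odd number of qubits has only
half-integer spins, so $\zeta(y)=0$ when $y$ has odd parity. Let $\kappa$ be the average of
$\zeta(y)$ over the strings of even parity. Then $\kappa>0$, because $\zeta(0\cdots0)=1$. For
fixed $c$, the average of $\zeta(y)$ over $x$ and $r$ is $\kappa\Pr[F=c]$.
Lemma~\ref{lem:spin} now gives
\[
R(H)=\frac12\Bigl(\frac12-\frac{\kappa\Pr[F=0]}4\Bigr)
+\frac12\Bigl(\frac12+\frac{\kappa\Pr[F=1]}4\Bigr)
=\frac12+\frac\kappa8\bigl(\Pr[F=1]-\Pr[F=0]\bigr).
\]
Thus $R(H)\ge1/2$ exactly when the circuit accepts at least half of its inputs.
\end{proof}

\section{Concluding Remarks \& Open Problems}\label{sec:open}

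Our results leave several questions.

\begin{itemize}
\item {\bf Polynomial Dependence on the Error.} For $k$-CNFs, additive error $\eps$ costs
only $\poly(1/\eps)$ time per clause~\cite{Tre04}, because different branches of a decision
tree may read different variables. Remark~\ref{rem:tight} shows that sparsification alone
cannot match this. Is there a classical $\poly(n/\eps)$ algorithm for quantum $k$-SAT, or
does a quasipolynomial quantum advantage survive?

\item {\bf Commuting Terms With Frustration.} Theorem~\ref{thm:frustrated} treats diagonal
terms and general terms. We expect the threshold problem to be easy whenever the terms
commute, but we have not proved this.

\item {\bf Smaller Locality.} We have not optimized the widths $7$ and $15$. How hard is the
strict threshold for quantum $3$-SAT? Is Theorem~\ref{thm:frustrated}(b) true for $k=4$,
where increasing sequences already appear?

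\item {\bf Estimation With Frustration.} The instances of Theorem~\ref{thm:frustrated}(b)
have $R(H)$ very close to $1/2$, so they give no hardness of approximation. Can the relative
kernel dimension of an arbitrary $k$-local Hamiltonian be estimated to any constant additive
error in classical polynomial time?
\end{itemize}

\end{document}
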